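\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{pf}[1]{\begin{trivlist}\item[\hskip\labelsep{\bf #1}]}%
{\hfill$\square$\end{trivlist}}

\begin{document}
\title{A short proof of the invariance principle\\
for the coverage rate of physical mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Piau's theorem on the part of a genome which
anchored clones leave uncovered. Erasing the clones that meet a grid turns
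the uncovered length into a random walk, and a comparison of two nested
grids shows that the error is uniformly small. The invariance principle
then follows from Donsker's theorem, for every square integrable clone
length. We also correct the formula for the variance. One assertion of the
original statement turns out to be false: the constant term in the
expansion of the variance is finite only when the clone length has a third
moment.
\end{abstract}

\section*{Introduction}

In physical mapping, a genome is viewed as the real line, on which lie some
intervals, the clones, and some points, the anchors. A clone can be located
when it contains an anchor, and it is then said to be anchored. The points
that belong to no anchored clone form the ocean, whose size measures how
much of the genome remains to be mapped.

In the homogeneous model of Arratia et al.\ (1991), the anchors and the
right ends of the clones are independent Poisson processes with constant
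intensities $\alpha>0$ and $\kappa>0$, and the clones have independent
lengths, all distributed as a random variable $L$. These authors found the
mean proportion of ocean. Schbath (1997) and Schbath et al.\ (2000) did the
same for inhomogeneous models. Piau (2005) then studied the fluctuations,
and his main theorem gives bounds on the variance and an invariance
principle. We prove this theorem in the following form. We always exclude
the case $L=0$ almost surely, in which the ocean is the whole line.

\begin{theorem}[Homogeneous case]
\label{t.main}
Assume that $\E(L^2)$ is finite. Write $O_G$ for the Lebesgue measure of the
ocean in $[0,G]$, and $\sigma^2(O_G)$ for its variance.

\textbf{\em (1)}
For some constant $0<\varrho<1$, one has $\E(O_G)=\varrho\,G$ for all
$G\ge0$.

\textbf{\em (2)}
The function $G\mapsto\sigma^2(O_G)$ is convex. There are constants
$0<\nu<\infty$ and $0<\lambda\le\infty$ such that, for all $G\ge0$,
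$$
\nu\,G-\lambda\le\sigma^2(O_G)\le\nu\,G,
$$
and such that, as $G\to\infty$,
$$
\sigma^2(O_G)\sim\nu\,G,\qquad \nu\,G-\sigma^2(O_G)\to\lambda.
$$
The constant $\lambda$ is finite if and only if $\E(L^3)$ is finite.

\textbf{\em (3)}
As $G\to\infty$, the processes
$$
\Theta_G(t):=(O_{Gt}-\varrho\,Gt)/\sqrt{\nu\,G},\qquad 0\le t\le1,
$$
converge in distribution, in $C[0,1]$ with the uniform norm, to a standard
Wiener process.

\textbf{\em (4)}
The three constants are explicit integrals in terms of $\kappa$, $\alpha$
and the law of $L$, given by \eqref{e.rho}, \eqref{e.r} and \eqref{e.nu}
below.
\end{theorem}

This contains every assertion of theorem~1 in Piau (2005) except one. There,
$\lambda$ is said to be finite for every square integrable $L$. That
assertion is false, and part (2) replaces it by the exact condition.
Remark~\ref{r.false} gives a counterexample and locates the error.

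Piau deduces part (3) from the invariance principle of Doukhan et al.\
(1994) for strongly mixing sequences. One could also invoke that of Newman
and Wright (1981) for associated sequences, which rests on two special
inequalities, one for characteristic functions and one for maxima. Our proof
uses no limit theorem and no maximal inequality for dependent variables, and
it needs no mixing coefficient and no separate proof of tightness. Its only
external tools are the FKG inequality, Doob's inequality for random walks,
and Donsker's theorem.

The idea is to erase the clones that meet the grid $b\Z$, which makes the
cells of this grid independent. To control the error on $[0,G]$, we insert a
second grid, with mesh about $\sqrt{bG}$. This grid has so few points that
the crudest bound on its effect suffices. The difference between the effects
of the two grids is monotone, and it is a random walk along the coarse grid.

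Section~\ref{s.model} sets up the model and states the three tools.
Section~\ref{s.first} proves part (1), section~\ref{s.second} proves parts
(2) and (4), and section~\ref{s.inv} proves part (3).

\paragraph{Credits}
Lemma~\ref{l.one} is due to Arratia et al. The global process, the splitting
of the two-point function according to the number of anchors, and the use of
FKG to obtain the variance bounds come from Piau (2005), who attributes the
positive association argument to Julien Michel. We prove again whatever we
use from these papers. Independent blocks go back to Bernstein and are
standard for coverage processes, see Hall (1988). Hug et al.\ (2016) also
erase some grains of a Boolean model to reach a central limit theorem under
a second moment condition. That positive dependence and summable covariances
make long blocks nearly independent is the idea of Newman (1980), and
lemma~\ref{l.two} is a mean square version of it. Interpolation by
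monotonicity is the usual Glivenko--Cantelli device. We have not met the
two-grid argument of lemma~\ref{l.sup} elsewhere.

\section{Global model}
\label{s.model}

\subsection{Clones, anchors and ocean}

Identify the clone $[x-t,x]$ with the pair $(x,t)$. The clones then form a
Poisson process with intensity
$m(\dd x\,\dd t):=\kappa\,\dd x\,\P(L\in\dd t)$. Together with the anchors,
they make up a single Poisson process on the disjoint union of
$\R\times[0,\infty)$ and $\R$, the global process, whose law is translation
invariant. We denote the ocean by $O$. Adding a clone or an anchor can only
shrink $O$.

The set of the clones which contain a given interval of length $u$ has
$m$-measure
$$
h(u):=\kappa\,\E((L-u)^+),
$$
so the probability that there is no such clone is $J(u):=\ee^{-h(u)}$. The
function $h$ is continuous and nonincreasing, with $0<h(0)<\infty$, and
\begin{equation}
\label{e.h}
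\int_0^\infty h(u)\,\dd u=\frac\kappa2\,\E(L^2),
\qquad
\int_0^\infty u\,h(u)\,\dd u=\frac\kappa6\,\E(L^3).
\end{equation}
Let $V_x$ be the sum of the lengths of all the clones, anchored or not, which
contain the point $x$. A clone of length $t$ contains $x$ when its right end
is in $[x,x+t]$, hence
\begin{equation}
\label{e.V}
\E(V_x)=\kappa\,\E(L^2)<\infty.
\end{equation}

\subsection{Three classical tools}

Below, a centered random walk is a sequence $(R_k)_{k\ge0}$ with $R_0=0$
whose steps are i.i.d., centered and square integrable, and $W$ is a standard
Wiener process on $[0,1]$.

\emph{FKG inequality.} If two bounded measurable functions of a Poisson
process with $\sigma$-finite intensity never increase when a point is added,
their covariance is nonnegative. See Last and Penrose (2011, theorem~1.4).

\emph{Doob's inequality.} A centered random walk satisfies
$\E(\max_{k\le n}|R_k|)\le2\,\|R_n\|_2$.

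\emph{Donsker's theorem.} Extend a centered random walk to real times by
linear interpolation. Then $(R_{Tt}/\sqrt T)_{0\le t\le1}$ converges in
distribution in $C[0,1]$ to $\|R_1\|_2\,W$, as $T\to\infty$. See Billingsley
(1999, theorem~8.2) for integer $T$. Real $T$ follow by rescaling time by
$T/\lceil T\rceil$, which tends to $1$.

\section{First moments}
\label{s.first}

For $u,v\ge0$, put
$$
f(u,v):=\frac{J(u)\,J(v)}{J(u+v)},
\qquad
g(v):=\int_0^\infty\alpha\,\ee^{-\alpha u}f(u,v)\,\dd u.
$$

\begin{lemma}[Arratia et al.]
\label{l.one}
Every point belongs to $O$ with probability
\begin{equation}
\label{e.rho}
\varrho:=\int_0^\infty\!\!\int_0^\infty
\alpha^2\,\ee^{-\alpha(u+v)}f(u,v)\,\dd u\,\dd v,
\end{equation}
and $0<\varrho<1$.
\end{lemma}

\begin{pf}{Proof}
Condition on the anchors, and let $-u<0<v$ be the two anchors adjacent
to~$0$. Then $0$ is in $O$ exactly when no clone contains $[-u,0]$ or
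$[0,v]$. By inclusion-exclusion, the set of these forbidden clones has
measure $h(u)+h(v)-h(u+v)$, so the conditional probability is $f(u,v)$. The
distances $u$ and $v$ are independent and exponential with rate $\alpha$,
which gives \eqref{e.rho}. Finally $0<f(u,v)\le J(u)\le1$, and $J(u)<1$ for
small $u$.
\end{pf}

Part (1) of theorem~\ref{t.main} follows by Fubini's theorem.

\section{Second moments}
\label{s.second}

\subsection{Two-point function}

For $z\ge0$, let $r(z):=\P(0\in O,\ z\in O)$.

\begin{proposition}
\label{p.r}
For every $z\ge0$,
\begin{equation}
\label{e.r}
r(z)=q_0(z)+\frac{q_1(z)+q_2(z)}{J(z)},
\end{equation}
where
\begin{align*}
q_0(z)&:=\int_{u,v\ge0}\alpha^2\,\ee^{-\alpha(u+z+v)}\,
\frac{J(u)\,J(v)}{J(u+z+v)}\,\dd u\,\dd v,\\
q_1(z)&:=\int_0^z\alpha\,\ee^{-\alpha z}\,g(s)\,g(z-s)\,\dd s,\\
q_2(z)&:=\int_{s,t\ge0,\ s+t\le z}\alpha^2\,\ee^{-\alpha(s+t)}\,
g(s)\,g(t)\,\dd s\,\dd t.
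\end{align*}
Consequently,
\begin{equation}
\label{e.est}
|J(z)\,r(z)-\varrho^2|\le(1+\alpha z)\,\ee^{-\alpha z}.
\end{equation}
\end{proposition}

\begin{pf}{Proof}
Condition on the anchors. Let $-u$ be the last anchor before $0$ and $z+v$
the first anchor after $z$. The distances $u$ and $v$ are exponential with
rate $\alpha$, independent of each other and of the anchors in $[0,z]$.

With probability $\ee^{-\alpha z}$, there is no anchor in $[0,z]$. Then $0$
and $z$ are both in $O$ exactly when no clone contains $[-u,0]$ or $[z,z+v]$.
These clones have measure $h(u)+h(v)-h(u+z+v)$, and this case contributes
$q_0(z)$.

Otherwise, let $s$ and $z-t$ be the first and the last anchors in $[0,z]$.
The clones forbidden by $0\in O$ are those which contain $[-u,0]$ or $[0,s]$.
The clones forbidden by $z\in O$ are those which contain $[z-t,z]$ or
$[z,z+v]$. A clone is forbidden by both conditions if and only if it contains
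$[0,z]$, so the intersection of the two sets has measure $h(z)$. Hence the
conditional probability is
$$
f(u,s)\,f(v,t)/J(z),
$$
whose mean over $u$ and $v$ is $g(s)\,g(t)/J(z)$. On the event that $[0,z]$
contains exactly one anchor, $t=z-s$ and $s$ has density
$\alpha\,\ee^{-\alpha z}$ on $[0,z]$. On the event that it contains at least
two, $(s,t)$ has density $\alpha^2\,\ee^{-\alpha(s+t)}$ on $s+t\le z$. This
proves \eqref{e.r}.

Since $q_0(z)\le\ee^{-\alpha z}$ and $g\le1$, the sum $J(z)\,q_0(z)+q_1(z)$
lies between $0$ and $(1+\alpha z)\,\ee^{-\alpha z}$. So does
$\varrho^2-q_2(z)$, which is the integral of
$\alpha^2\,\ee^{-\alpha(s+t)}g(s)\,g(t)$ over $s+t>z$. Subtracting one from
the other gives \eqref{e.est}.
\end{pf}

\subsection{Variance of the ocean}

Let $C(z):=r(z)-\varrho^2$, and define
\begin{equation}
\label{e.nu}
\nu:=2\int_0^\infty C(z)\,\dd z,
\qquad
\lambda:=2\int_0^\infty z\,C(z)\,\dd z.
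\end{equation}

\begin{pf}{Proof of parts (2) and (4) of theorem~\ref{t.main}}
The function $C$ is nonnegative by FKG and continuous by \eqref{e.r}, and
$C(0)=\varrho\,(1-\varrho)>0$. Hence $\nu$ and $\lambda$ are positive. Since
$J\ge J(0)>0$, the estimate \eqref{e.est} gives
\begin{equation}
\label{e.C}
C(z)=\varrho^2\,(\ee^{h(z)}-1)+\eta(z),
\qquad
|\eta(z)|\le\ee^{h(0)}\,(1+\alpha z)\,\ee^{-\alpha z}.
\end{equation}
As $h\le\ee^h-1\le\ee^{h(0)}\,h$, it follows from \eqref{e.h} that $\nu$ is
finite, and that $\lambda$ is finite if and only if $\E(L^3)$ is.

By Fubini's theorem and translation invariance,
$$
\sigma^2(O_G)=2\int_0^\infty(G-z)^+\,C(z)\,\dd z,
$$
which is convex in $G$. Therefore
$$
\nu\,G-\sigma^2(O_G)=2\int_0^\infty\min(z,G)\,C(z)\,\dd z.
$$
The right side is nonnegative. It increases to $\lambda$ by monotone
convergence, and it is $o(G)$ by dominated convergence. This proves part (2).
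Formulas \eqref{e.rho}, \eqref{e.r} and \eqref{e.nu} prove part (4).
\end{pf}

\begin{remark}\em
\label{r.false}
Take $\P(L>t)=t^{-3}$ for $t\ge1$, so that $\E(L^2)=3$. By \eqref{e.C},
$C(z)\sim\kappa\varrho^2/(2z^2)$ as $z\to\infty$, and therefore
$$
\nu\,G-\sigma^2(O_G)\sim\kappa\,\varrho^2\log G.
$$
Thus no finite constants $\nu'$ and $\lambda'$ satisfy
$\nu'G-\lambda'\le\sigma^2(O_G)\le\nu'G$ for all $G$. The discrepancy comes
from section~3.1 of Piau (2005), in the arXiv version. The terms $r_1$ and
$r_2$ there lack the factor $1/J(z)$ of \eqref{e.r}. This counts twice the
clones which contain both points, and it makes $C$ appear to decay
exponentially for every $L$. The values of $\nu$ and $\lambda$ given there
must be corrected accordingly.\hfill$\square$
\end{remark}

\section{Functional invariance}
\label{s.inv}

\subsection{Cutting along a grid}

Fix $b>0$ and erase every clone which meets $b\Z$. Let $O^b$ be the ocean of
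the remaining configuration, and $O^b_t$ its measure in $[0,t]$. We record
three facts.

First, inside a cell $(kb,(k+1)b)$, the set $O^b$ is determined by the clones
and the anchors contained in that cell. Hence the cells are i.i.d., up to
translation.

Second, $O\subset O^{nb}\subset O^b$ for every integer $n\ge1$, since a finer
grid erases more clones.

Third, a point of $[0,b]$ which is in $O^b$ but not in $O$ lies in an erased
clone, and this clone must contain $0$ or $b$. Hence
\begin{equation}
\label{e.cost}
0\le O^b_b-O_b\le\min(b,V_0+V_b).
\end{equation}

Put $\varrho_b:=\E(O^b_b)/b$ and $c:=2\kappa\,\E(L^2)$. These facts and
\eqref{e.V} give
\begin{equation}
\label{e.means}
\varrho\le\varrho_{nb}\le\varrho_b\le\varrho+c/b.
\end{equation}
We shall compare the two processes
$$
S(t):=O_t-\varrho\,t,\qquad S_b(t):=O^b_t-\varrho_b\,t.
$$
Note that $(S_b(kb))_{k\ge0}$ is a centered random walk.

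\subsection{Approximation in mean square}

\begin{lemma}
\label{l.two}
There is a function $\varepsilon$, with $\varepsilon(b)\to0$ as $b\to\infty$,
such that for every $b>0$ and every positive multiple $t$ of $b$,
$$
\|S_b(t)-S(t)\|_2\le\varepsilon(b)\,\sqrt t.
$$
\end{lemma}

\begin{pf}{Proof}
Let $t=nb$. For $1\le k\le n$, let $X_k$ and $Y_k$ be the measures of $O$ and
of $O^b$ in $[(k-1)b,kb]$. None of these variables increases when a clone or
an anchor is added, so $\Cov(X_j,Y_k)\ge0$ by FKG. We drop the terms $j\ne k$
below, and we use $\sigma^2(O_{nb})\le\nu\,nb$, to get
\begin{align*}
\|S_b(t)-S(t)\|_2^2
&=n\Var(Y_1)+\sigma^2(O_{nb})-2\sum_{j,k}\Cov(X_j,Y_k)\\
&\le n\,\big[\Var(Y_1)+\nu\,b-2\Cov(X_1,Y_1)\big]\\
&=n\,\big[\Var(Y_1-X_1)+\nu\,b-\sigma^2(O_b)\big].
\end{align*}
Define $\varepsilon(b)\ge0$ by equating the last bracket to
$b\,\varepsilon(b)^2$. We know that $\nu\,b-\sigma^2(O_b)=o(b)$. By
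\eqref{e.cost},
$$
\Var(Y_1-X_1)\le4\,\E(\min(b,V_0)^2).
$$
This is also $o(b)$ by dominated convergence, because $\min(b,V_0)^2/b$ tends
to $0$ and is at most the integrable variable $V_0$.
\end{pf}

\subsection{Uniform approximation}

\begin{lemma}
\label{l.sup}
For every $b>0$ and every integer $n\ge1$,
$$
\E\Big(\max_{0\le t\le n^2b}|S_b(t)-S(t)|\Big)
\le3cn+2\,\big(\varepsilon(b)+\varepsilon(nb)\big)\,n\sqrt b.
$$
\end{lemma}

\begin{pf}{Proof}
Let $B:=nb$, so that $[0,n^2b]=[0,nB]$ consists of $n$ cells of the coarse
grid $B\Z$. We compare both $S$ and $S_b$ with $S_B$.

The process $S_B-S$ is the difference of the functions $O^B_t-O_t$ and
$(\varrho_B-\varrho)\,t$, which are nonnegative and nondecreasing in $t$. At
$t=nB$, each has mean $(\varrho_B-\varrho)\,nB$, which is at most $cn$ by
\eqref{e.means}. Hence
$$
\E\Big(\max_{t\le nB}|S_B(t)-S(t)|\Big)\le2cn.
$$

Now let $R:=S_b-S_B$. Since $O^B\subset O^b$ and
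$\varrho_b-\varrho_B\le c/b$, the function $R(t)+ct/b$ is nondecreasing. As
$cB/b=cn$, this implies that, for $kB\le t\le(k+1)B$,
$$
R(kB)-cn\le R(t)\le R((k+1)B)+cn.
$$
Inside a cell of $B\Z$, both $O^b$ and $O^B$ are determined by the clones and
the anchors contained in that cell, and translation by $B$ preserves both
grids. Hence $(R(kB))_{k\ge0}$ is a centered random walk, and Doob's
inequality yields
$$
\E\Big(\max_{t\le nB}|R(t)|\Big)\le cn+2\,\|R(nB)\|_2.
$$
Finally, $nB$ is a multiple of both $b$ and $B$. By lemma~\ref{l.two} and the
triangle inequality,
$\|R(nB)\|_2\le(\varepsilon(b)+\varepsilon(B))\,n\sqrt b$. Adding the two
bounds concludes the proof.
\end{pf}

\subsection{Convergence in distribution}

\begin{pf}{Proof of part (3) of theorem~\ref{t.main}}
Fix $b$ and apply lemma~\ref{l.sup} with $n:=\lceil\sqrt{G/b}\,\rceil$. Then
$G\le n^2b$. As $G\to\infty$, $n\sqrt b\sim\sqrt G$ and
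$\varepsilon(nb)\to0$, so
\begin{equation}
\label{e.app}
\limsup_{G\to\infty}\frac1{\sqrt G}\,
\E\Big(\max_{t\le G}|S_b(t)-S(t)|\Big)\le\frac{3c}{\sqrt b}+2\,\varepsilon(b).
\end{equation}
The function $S_b$ is $1$-Lipschitz, so it stays within $b$ of the linear
interpolation of the random walk $(S_b(kb))_k$. By Donsker's theorem, the
process $(S_b(Gt)/\sqrt G)_{0\le t\le1}$ converges in distribution to
$s_b\,W$, where $s_b:=\|S_b(b)\|_2/\sqrt b$. Lemma~\ref{l.two} with $t=b$
gives $|s_b-\sigma(O_b)/\sqrt b\,|\le\varepsilon(b)$, hence $s_b\to\sqrt\nu$
as $b\to\infty$.

Let $\Phi$ be a bounded $1$-Lipschitz function on $C[0,1]$. Since
$\sqrt\nu\,\Theta_G(t)=S(Gt)/\sqrt G$, the convergence above and
\eqref{e.app} show that
$$
\limsup_{G\to\infty}
\big|\E\,\Phi(\sqrt\nu\,\Theta_G)-\E\,\Phi(\sqrt\nu\,W)\big|
\le\frac{3c}{\sqrt b}+2\,\varepsilon(b)+|s_b-\sqrt\nu\,|\;\E\|W\|_\infty.
$$
The left side does not depend on $b$, and the right side tends to $0$ as
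$b\to\infty$. Bounded Lipschitz functions characterize convergence in
distribution, and $\nu>0$, so $\Theta_G$ converges in distribution to $W$.
\end{pf}

\end{document}
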